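# The exact learning window of a minibrain with Hebbian and reinforcement learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosman, van Leeuwen and Wemmenhove added a Hebbian term of rate $\eta$ to the punishment $\rho$ of the minibrain model, and argued that it speeds up learning if $1/4<\eta/\rho<1/2$. We solve their model, with one active neuron per layer, in the limit of large nets. The lower edge of the window turns out to depend on the load $\alpha=pN_{\rm O}/N_{\rm H}$, where $p$ is the number of patterns and $N_{\rm O}$, $N_{\rm H}$ are the numbers of output and hidden neurons. We determine it exactly for every load. Inside the window, the number of learning steps is asymptotic to $\tau\,pN_{\rm O}$, with an explicit $\tau$ that decreases strictly with $\eta$. Below the window it is larger by an unbounded factor, at least of order $N_{\rm O}/\ln^2N_{\rm O}$ for rational parameters. Close to the upper edge, with nearly equal initial weights, $p$ hidden neurons suffice.

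## 1 Introduction

The question addressed in this article is how many input–output relations a neural net can learn, and how fast, when its synapses have access only to local activity and to one global signal of success or failure.

### 1.1 Learning from mistakes

In the minibrain of Chialvo and Bak [3], activity follows the strongest connections, and these are weakened whenever the output is wrong. The search for one relation may pass through a hidden neuron that carries another relation, and erase it. Wakeling [9] studied this *path interference* numerically, using random punishments. He found a transition from fast to extremely slow learning when the load

$$\alpha=pN_{\rm O}/N_{\rm H}$$

passes a value close to $1$. Bak and Chialvo [1] protected successful synapses by punishing them less, which requires a synapse to remember its past.

### 1.2 Adding a Hebbian term

Bosman, van Leeuwen and Wemmenhove [2] avoided this extra memory by adding a permanently active Hebbian term, of the form proposed in [4]. Their main result is the window

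$$\tfrac14<\eta/\rho<\tfrac12 .\tag{1}$$

It is supported by simulations and by an estimate for one active neuron per layer, which compares one reward with one punishment. As they point out, the estimate neglects the growth of the weights. It also leaves out repeated interference and repeated rehearsal, so it gives neither a learning time nor a dependence on the size of the net. Wakeling [10] later simulated other forms of potentiation on changing tasks. We know of no rigorous analysis of the rule of [2].

### 1.3 Purpose

We keep the rule, the training protocol and the random initial weights of [2], and prove that the correct form of (1) for large nets is

$$\eta_c(\alpha)<\eta<\frac{\rho}{2\kappa}.\tag{2}$$

Here $\kappa$ is the margin parameter, equal to $1$ in [2]. The edge $\eta_c(\alpha)$ is given by a variational formula. It vanishes for $\alpha\le1$ and tends to $\rho/2\kappa$ as $\alpha\to\infty$. We also obtain the learning time throughout the window.

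The idea is that the margin of a learned path follows a recursion of the type introduced by Lindley for queues [8], driven by interference whose intensity is set by the other paths. The probabilistic tools, Poisson clocks and passage to a deterministic limit, are standard [5,7].

Section 2 describes the model, section 3 states the results, and section 4 proves them.

## 2 Description of the model: the learning rule and the margin of a path

The net has $p$ input neurons, $H=N_{\rm H}$ hidden neurons and $n=N_{\rm O}$ output neurons, with full connections between adjacent layers. One neuron per layer fires ($x_i=1$). In the hidden and output layers it is the one with the largest potential $h_i=\sum_jw_{ij}x_j$. Pattern $\mu$ activates input neuron $\mu$. The targets are distinct, and we label the target of $\mu$ by $\mu$.

After each step the weights change by

$$\Delta w_{ij}=\eta\,[\kappa-(2x_i-1)h_i]\,(2x_i-1)x_j-(1-r)(\rho x_ix_j-\varphi),\tag{3}$$

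where $r=1$ after a success and $r=0$ after a failure.

A *presentation* repeats one pattern until it succeeds. A *cycle* presents the patterns $1,\dots,p$ in turn. The learning time $T$ is the number of steps up to the end of the first cycle without a failure. We fix $0<\rho\le\kappa$. The initial weights are independent and uniform on an interval of fixed length $\delta$. In [2], $\kappa=1$ and $\rho=\delta=0.02$.

Call the outgoing weights of a neuron its *column*, the largest entry the *winner*, and its excess over the runner-up the *lead*. Put

$$\lambda=1-\eta,\qquad a=2\kappa\eta,\qquad b=\rho-a .$$

When neuron $j$ fires, (3) reads

$$w_{ij}\to\lambda w_{ij}+x_i\,[a-(1-r)\rho]+\text{terms independent of }i.\tag{4}$$

A column that does not fire is only shifted by a constant. A success and a failure therefore act on the lead exactly as

$$S(g)=\lambda g+a,\qquad F(g)=\lambda g-b,$$

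where a negative value means that the winner has been overtaken. Unless stated otherwise we take $0\le\eta<\rho/2\kappa$, so that $b>0$ and $\lambda>1/2$.

The *margin chain* describes a path that receives $K_c$ punishments, or *hits*, between consecutive presentations:

$$g_0=a,\qquad g_c=S\big(\max\{F^{K_c}(g_{c-1}),0\}\big).\tag{5}$$

We say that step $c$ is a *loss* if $F^{K_c}(g_{c-1})<0$. The chain then restarts from $a$.

For independent Poisson variables $K_j$ with means $y_j$, let $\Psi_c(y_1,\dots,y_c)$ be the probability of a loss at step $c$. If all means equal $y$, let $1/\pi(y)$ be the mean time of the first loss. Explicitly,

$$\frac1{\pi(y)}=\sum_{c\ge0}e^{-cy}\sum_{k_1,\dots,k_c}\frac{y^{k_1+\dots+k_c}}{k_1!\cdots k_c!},$$

where the inner sum runs over the finitely many hit sequences that cause no loss.

## 3 Learning times

We let $n\to\infty$ with $p\le n$, $\liminf p/n>0$ and $pn/H\to\alpha\in(0,\infty)$. The abbreviation *whp* means with probability tending to one.

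### 3.1 Effect of the Hebbian term

Define the critical load

$$\boxed{\ \alpha_c(\eta)=\inf_{y>0}\frac{y}{\pi(y)}\ }\tag{6}$$

Next, set $f(u)=1$ for $0<u\le1$, and for $c<u\le c+1$, $c\geq1$, let

$$f(u)=\Psi_c\big(y(u-c+1),\dots,y(u)\big),\qquad y(u)=\alpha\int_{u-1}^uf(u')\,du'.\tag{7}$$

This has a unique solution (section 4.1). It describes the fraction of presentations that require a new search after $u$ cycles. Put $\tau(\alpha,\eta)=\int_0^\infty f(u)\,du$.

**Theorem 1.**

(a) *If $\eta>0$ and $\alpha<\alpha_c(\eta)$, then $\tau<\infty$ and $T/(pn)\to\tau(\alpha,\eta)$ in probability.*

(b) *If $\alpha>\alpha_c(\eta)$, then $T/(pn)\to\infty$ in probability. If $\eta,\rho,\kappa$ are rational, there is $\gamma>0$ such that $T\ge\gamma\,pn^2/\ln^2n$ whp.*

(c) *If $\rho/2\kappa\le\eta<1$, the net ever learns with probability at most $n^{-p}$.*

Part (c) is the exact form of the argument of [2] for the upper edge.

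For $\eta>0$, the number of hits that a freshly learned path can absorb is

$$m=\max\{k:F^k(a)\ge0\}=\left\lfloor\frac{\ln(1+\eta a/b)}{\ln(1/\lambda)}\right\rfloor.$$

**Theorem 2.** *The critical load is strictly increasing in $\eta$, and $\alpha_c(0)=\alpha_c(0+)=1$. For $\eta>0$ the infimum (6) is attained and $\alpha_c\ge m+1$. As $\eta\uparrow\rho/2\kappa$, we have $m\to\infty$ and $\alpha_c/m\to1$. Where $\tau$ is finite, it is strictly decreasing in $\eta>0$. For $\alpha<m+1$,*

$$1\le\tau\le\Big(1-\frac{\alpha}{m+1}\Big)^{-1}.$$

Now set $\eta_c(\alpha)=\inf\{\eta:\alpha_c(\eta)>\alpha\}$. By the two theorems, learning takes of order $pn$ steps in the window (2), and it does not for $\eta<\eta_c(\alpha)$ or $\rho/2\kappa\le\eta<1$.

The value $1/4$ in (1) marks the point where $m$ first becomes positive. Indeed, $m\ge1$ is equivalent to $2\kappa\eta(2-\eta)\ge\rho$. It is not a universal edge, however. Every positive $\eta$ raises the critical load above $1$, while any fixed $\eta$ in (1) fails at a sufficiently high load.

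### 3.2 Size dependences

By Theorem 1, the hidden layer needed for fast learning has size $pn/\alpha_c(\eta)$ to leading order. For the values $\kappa=1$, $\rho=0.02$, $\eta/\rho=0.45$ used in [2], we have $m=8$. The Hebbian term thus reduces the required size at least ninefold.

If $\eta$ may depend on the size of the net, the dependence on $n$ can be removed altogether.

**Theorem 3.** *Let $\eta>0$, $H\ge p$ and $m\ge(p-1)n$. Suppose that the initial weights within each column are distinct and differ by at most $b$. Then, for any targets, distinct or not, all relations are recalled after one cycle, and $T\le p(nH+1)$.*

The condition on $m$ holds for all $\eta$ close enough to $\rho/2\kappa$. The size $H=p$ is optimal, because distinct targets need distinct hidden neurons.

## 4 Explanation of the effect of the Hebbian term

Theorem 1(c) follows at once from (4). If $b\le0$, no winner ever changes, so the initial net must already be correct. This requires $p$ distinct hidden columns each to have a prescribed winner, which has probability at most $n^{-p}$.

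### 4.1 The margin chain

The chain lies in $[a,2\kappa]$. We have $S(g)=g+\eta(2\kappa-g)$ and $F=S-\rho$. Hence the update (5) is nondecreasing in $g_{c-1}$ and $\eta$, and nonincreasing in $K_c$. The loss indicator has the opposite monotonicities.

Let $M$ be the least integer with $F^M(2\kappa)<0$. For $\eta>0$,

$$M=\lfloor\ln(\rho/b)/\ln(1/\lambda)\rfloor+1 .$$

Any $K_c\ge M$ forces a loss and resets the chain to $a$. Write $q=\Pr(K\ge M)$ for a Poisson variable $K$ of mean $y$. By the renewal theorem, $\pi(y)$ is the stationary probability of a loss. Coupling with the stationary chain gives

$$\pi(y)\le\Psi_c(y,\dots,y)\le\pi(y)+(1-q)^{c-1}.\tag{8}$$

Coupling Poisson variables shows that $\Psi_c$ is nondecreasing and $1$-Lipschitz in each argument. Thus $\pi$ is continuous on $(0,\infty)$. Moreover, (7) is a Volterra equation with a Lipschitz right-hand side, so Picard iteration converges to its unique solution. The iteration preserves order, so $f$ is nonincreasing in $\eta$.

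For $\eta>0$ we have $S^j(0)\to2\kappa$ and $F(2\kappa)>0$. We can therefore fix $J$ with

$$F(S^J(0))\ge0.\tag{9}$$

*Proof of Theorem 2.* For $\eta=0$ every hit causes a loss. Then $\pi(y)=1-e^{-y}$ and $\alpha_c=1$. For $\eta>0$, (9) shows that a loss after step $J$ needs two hits within $J+1$ steps. Hence $\pi(y)=O(y^2)$ as $y\to0$, and the infimum (6) is attained.

As $\eta\downarrow0$, $M$ stays bounded, and any hit during a fixed number of initial steps causes a loss. The time of the first loss is dominated by a geometric variable of parameter $q$. It follows that $\pi(y)\to1-e^{-y}$ for each $y$. Together with monotonicity, this gives $\alpha_c(0+)=1$.

A loss requires more than $m$ hits, so Markov's inequality gives

$$\pi(y)\le y/(m+1),\qquad f(u)\le y(u)/(m+1)\quad(u>1).$$

The first bound gives $\alpha_c\ge m+1$, and integrating the second gives the bound on $\tau$. As $b\downarrow0$, $m\to\infty$ and $M-m$ stays bounded. Taking $y=M+M^{2/3}$ and using $\pi\ge q$, we get $\alpha_c\le(1+o(1))m$.

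It remains to prove strict monotonicity. Given $0<\eta<\eta'$, we construct a sequence of hits that causes a loss for $\eta$ but none for $\eta'$. Choose

$$0<\theta<\min\{b,\ (\eta'-\eta)(2\kappa-b/\lambda)\}.$$

Using the maps for $\eta$, set $u_0=-\theta$, and put $u_{i+1}=S^{-1}(u_i)$ if $u_i\ge a$ and $u_{i+1}=F^{-1}(u_i)$ otherwise. Since $\rho/\lambda<2\kappa$, all $u_i$ with $i\ge1$ lie in $[0,2\kappa)$.

Take $j$ with $2\kappa\lambda^j<\theta$. Raise the margin above $u_j$ by steps without hits, and then apply the $j$ maps that lead from $u_j$ to $u_0$. The margin stays nonnegative until the last hit, which takes it from a value below $b/\lambda$ into $[-\theta,0)$. For $\eta'$, the same sequence ends higher by at least $(\eta'-\eta)(2\kappa-b/\lambda)>\theta$, so no loss occurs.

This sequence has positive probability for all positive means. Hence $\pi(y)$ for every $y$, and one of the functions $\Psi_c$, decrease strictly from $\eta$ to $\eta'$. The infimum (6) is attained, and $y(u)>0$ in (7). The strict monotonicity of $\alpha_c$ and $\tau$ follows. ∎

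### 4.2 Paths in the finite net

Shift the initial weights into $[-\delta,0]$. By (4), a column that has fired $t$ times equals $\lambda^tz$ plus a constant. The *scores* $z_i$ start at the initial weights, and the $t$-th firing adds $a\lambda^{-t}$ or $-b\lambda^{-t}$ to the score of the winner. Ties have probability zero. An entry is *new* until it is first selected, that is, until its column fires while it is the winner.

Put $N=\lfloor n/\ln^2n\rfloor$ and $\sigma=2\delta/\ln n$, and take $n$ so large that $\sigma<b$. Call the net *regular* if:

- in each column, at most a fraction $1/\ln n$ of the entries have been selected, and at least two new entries have score at least $-\sigma$;
- each output neuron has been selected in at most $3H/\ln n$ hidden columns.

We follow the process for $N$ cycles, stopping it if regularity fails. Lemma 2 will show that whp it does not fail.

An entry with score below $-\sigma$ cannot win again, and we call it *dead*. By induction, only the winner can have a positive score, so the runner-up has a score in $[-\sigma,0]$. An entry punished at a nonpositive score dies. In particular, a new entry dies if its first selection is a failure. Since $\lambda^tz_i\le2\kappa$, any entry dies after $M+1$ punishments without an intervening reward.

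A *probe* is a step at which the input column selects a new entry. Every other step of a pattern takes place at a hidden neuron where that pattern has succeeded before. There are at most $M+1$ such failures per success. Hence

$$\text{the number of steps other than probes is at most }(M+2)pN=o(pn).\tag{10}$$

A *tenure* of pattern $\mu$ at hidden neuron $v$ begins with a success of $\mu$ at $v$. It lasts as long as $\mu$ remains the winner of column $v$. During the tenure, each presentation of $\mu$ is a single successful step, and each step of another pattern at $v$ is a hit. The *nominal margin* of the tenure is obtained from $0$ by applying $S$ for each success and $F$ for each hit.

**Lemma 1.** *There is a sequence $L_n\to\infty$ such that a tenure with at most $L_n$ successes ends exactly when its nominal margin becomes negative, and its entry is then dead. For large $n$, any tenure ends after at most $M$ consecutive hits.*

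*Proof.* Just before the first success, the entry has a nonpositive score, so its lead lies in $(0,\sigma]$. Its excess over the best competitor therefore lies in $(g,g+\sigma]$, where $g$ is the nominal margin. The tenure continues if $g\ge0$, and the entry is dead if $g<-2\sigma$.

With a bounded number of successes, the first negative value of $g$ belongs to a finite set independent of $n$. Since $\sigma\to0$, the first claim follows. The second follows from $F^M(2\kappa)<-2\sigma$ for large $n$. ∎

A pattern can thus begin a further tenure at the same neuron only after one with more than $L_n$ successes. Its first tenure there begins with a probe. Tenures at one neuron are disjoint in time, so we obtain

$$\#\{\text{tenures of }\mu\text{ at }v\}\le1+N/L_n,\qquad \#\{\text{tenures at }v\}\le\#\{\text{probes at }v\}+N.\tag{11}$$

Call a presentation *open* if its pattern holds no tenure when it starts. An open presentation is a *forced search* in either of two cases:

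- it belongs to the first cycle;
- its target entry is dead at the neuron of its last success, and all other input entries it has selected are dead.

A forced search can end only with a successful probe. For a run $I$ of consecutive presentations, let $X(I)$ and $Y(I)$ count the open presentations and the forced searches.

### 4.3 A clock for path interference

Condition on the sorted initial values in each column. Their positions form independent uniform permutations, which we reveal as new entries are selected. A probe then goes to a uniformly random hidden neuron among those that the pattern has not used.

We realize this choice as follows. Each hidden neuron has a Poisson clock of rate one. Time runs only while a probe is awaited, and the probe goes to the first unused neuron whose clock rings.

Number the presentations $s=1,2,\dots$. For $s>p$, *period* $s$ extends from the end of presentation $s-p$ to the start of presentation $s$. Denote its duration by $D_s$. Let $P_s$ be independent Poisson processes of rate one, each started at the beginning of its period.

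As long as the pattern of period $s$ keeps its tenure, $P_s$ serves as the clock of its hidden neuron. Neurons without a tenure use auxiliary independent clocks. A ring during a tenure is a hit, unless the pattern being presented has already used that neuron. In that case we call the ring *wasted*.

The concentration bounds below are Hoeffding's inequality [6] and Chernoff bounds for sums whose terms, given the past, are bounded in distribution by Bernoulli, Poisson or exponential variables. Their failure probabilities are smaller than any power of $n$, so we can take unions over neurons and runs.

**Lemma 2.** *Whp the net remains regular for $N$ cycles, and the following hold uniformly.*

(i) *While a probe is awaited, probes occur at rate $(1+o(1))H$, and successful probes at rate $(1+o(1))p/\alpha$.*

(ii) *Each presentation takes time $o(1)$, and each cycle contains $o(p)$ wasted rings.*

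(iii) *For fixed $B$, every run $I$ with $X(I)\le Bp$ satisfies*

$$(1-o(1))\frac{\alpha Y(I)}p-n^{-1/3}\le\operatorname{time}(I)\le(1+o(1))\frac{\alpha X(I)}p+n^{-1/3}.$$

*Proof.* Suppose that $\mu$ probes $v$. Entry $\mu$ of column $v$ has never been rewarded, so it is new or dead. If both this entry and the winner are new, the probe succeeds with probability $(1+o(1))/n$. Otherwise it fails.

In a regular net, only $o(H)$ neurons have been used by $\mu$ or have selected output $\mu$. A winner that is not new has been rewarded, and this concerns at most $pN=o(H)$ neurons. This proves (i) until the stop. The duration of an open presentation is therefore stochastically at most exponential with mean $(1+o(1))\alpha/p$. For a forced search the matching lower bound holds too, and (iii) follows.

Likewise, whp each presentation takes time at most $(\ln n)^{3/2}/p$, and the presentations of any one pattern take time at most $3\alpha N/p$ in total. Consequently each pattern makes $O(H/\ln^2n)$ probes, and each hidden neuron rings at most $4\alpha N$ times.

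By (11), a hidden neuron also takes part in only $O(N)$ failures other than probes. Each hidden column thus selects $O(n/\ln^2n)$ new entries. Each such selection is a given output with probability at most $2/n$, so each output is selected in $O(H/\ln^2n)$ columns. Finally, whp a fraction at least $3/(2\ln n)$ of the initial scores in each column exceed $-\sigma$. No regularity condition can therefore be the first to fail.

At most $4\alpha N$ patterns use any given neuron. Rings of $P_s$ can thus be wasted only during a time $4\alpha N(\ln n)^{3/2}/p=o(1)$. Summing over the periods that meet a cycle gives (ii). ∎

We next rule out returns to abandoned hidden neurons. Call a pattern *exceptional* if its first presentation has fewer than $n/\ln n$ failures. A probe succeeds with probability at most $2/n$, so whp only $o(p)$ patterns are exceptional.

**Lemma 3.** *There is $N'\le N$ with $N'\to\infty$ such that, during the first $N'$ cycles, an input entry of a non-exceptional pattern dies as soon as it loses the lead. For rational parameters one can take $N'=N$.*

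*Proof.* We need only consider entries whose first selection succeeds. Suppose that this happens at firing $t+1$ of the input column, so that $t\ge n/\ln n$. After $k$ consecutive selections, the score has changed by

$$\lambda^{-t}\sum_{j=1}^kc_j\lambda^{-j},\qquad c_j\in\{a,-b\},$$

where $k\le(M+2)N'$. The other scores have not changed, so the entry loses the lead only if this sum is negative.

Let $d(k)$ be the smallest modulus of a nonzero such sum with at most $k$ terms. The entry is dead provided that

$$\lambda^{-n/\ln n}\,d\big((M+2)N'\big)>\sigma .$$

This holds if $N'$ grows slowly enough. For rational parameters and $\eta>0$, clearing denominators gives $d(k)\ge C^{-k}$ for a constant $C$, so it holds for $N'=N$. For $\eta=0$ it holds because $d(k)=\rho$. ∎

### 4.4 Comparison with the margin chain

Call a hidden neuron *shared* once two patterns have succeeded there. Let $Z$ be the number of pairs $(\mu,v)$ such that $v$ is shared and $\mu$ has succeeded at $v$. On an unshared neuron every hit is a probe, and hence a ring.

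**Lemma 4.** *Fix $j$, and let $s_1,\dots,s_j$ be consecutive periods of one pattern. Run (5) with $K_i=P_{s_i}(y_i)$. For large $n$ the following hold.*

(U) *Suppose that $D_{s_i}\le y_i$ for all $i$, and that the pattern has not succeeded at a shared neuron. Then presentation $s_j$ is open only if step $j$ is a loss.*

(L) *Suppose that $D_{s_i}\ge y_i$ for all $i$, that a tenure begins at presentation $s_1-p$, and that no ring of these periods is wasted. Suppose also that the pattern is not exceptional and $s_j\le pN'$. Then a loss at step $j$ makes presentation $s_j$ a forced search.*

*Proof.* In case (U), the true lead exceeds $a$ after every success, and period $s_i$ brings at most $K_i$ hits. By induction, the lead after presentation $s_i$ exceeds $g_i$. The tenure therefore survives whenever the chain has no loss.

In case (L), Lemma 1 applies to every tenure involved. A tenure that survives period $s_i$ has received at least $K_i$ hits, and one that ends is replaced by a tenure of nominal margin $a$. By induction, the nominal margin after presentation $s_i$ is at most $g_i$. A loss therefore ends the tenure and kills its entry. Lemma 3 then makes the presentation a forced search. ∎

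A *block* will mean $p-1$ consecutive presentations. Thus $D_s$ is the duration of the block preceding $s$.

**Lemma 5.** *Fix $y,\varepsilon>0$. There is $L$ such that whp the following hold for every block $I$.*

(U) *If $I$ lies after cycle $L+1$, and $D_s\le y$ throughout $I$ and the $Lp$ presentations before it, then $X(I)\le(\pi(y)+\varepsilon)p+Z$.*

(L) *If $I$ lies in the first $N'$ cycles, and $D_s\ge y$ for all $s>p$ up to the end of $I$, then $Y(I)\ge(\pi(y)-\varepsilon)p$.*

*Proof.* Choose $L$ with $(1-q)^{L-1}<\varepsilon/4$. For each pattern, run a single margin chain through all cycles with hits $P_s(y)$, and count the first presentation as a loss. These chains are independent. By (8), their loss probabilities are at least $\pi(y)$, and after cycle $L+1$ they are at most $\pi(y)+\varepsilon/4$.

Call a presentation *anchored* if it lies in the first $L+1$ cycles, or if one of the $L$ preceding periods of its pattern has $P_s(y)\ge M$. A presentation is unanchored with probability less than $\varepsilon/4$. By Hoeffding's inequality, in every block the numbers of losses and of unanchored presentations are within $p^{2/3}$ of their means.

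For an anchored presentation, the chain restarted from $a$ at most $L$ steps earlier. In case (L), Lemma 1 shows that a tenure began at that same moment, unless a ring was wasted. We apply Lemma 4 from that moment on. This excludes at most $Z$ further patterns in case (U), and $o(p)$ in case (L). ∎

### 4.5 Above the critical load

*Proof of Theorem 1(b).* Choose $y$ and $\varepsilon$ with $\alpha(\pi(y)-2\varepsilon)>y$. Suppose that $D_{s'}\ge y$ for all $p<s'<s$, which is vacuous for $s=p+1$. Lemmas 5(L) and 2(iii), applied to the block before $s$, give

$$D_s\ge\alpha(\pi(y)-2\varepsilon)>y .$$

By induction, this holds for all $s\le pN'$.

Each of the first $N'$ cycles therefore contains failures and takes time at least $y$. By Lemma 2(i), whp $T\ge yHN'/2$. Lemma 3 now gives both assertions. ∎

For $\eta>0$ we may take $y$ to be a minimizer $y_c$ in (6). However slightly $\alpha$ exceeds $\alpha_c$, a fraction at least $\pi(y_c)-o(1)$ of the relations must then be found anew in each of these cycles. In this sense the transition is discontinuous.

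### 4.6 Below the critical load

*Proof of Theorem 1(a).* We impose one more stop, when the number of open presentations reaches $Bp$. The constant $B$ is chosen below.

Until then, the elapsed time is whp at most $2\alpha B$, and at most $Bp$ hidden neurons have seen a success. The count $Z$ grows only at a successful probe of one of these neurons, and then by at most two. Such probes occur at rate at most $2Bp/n\le2B$. Hence $Z$ is bounded in probability.

*Step 1: interference becomes small.* Fix a small $y_*>0$. Since $\alpha\pi(y)<y$ for all $y>0$, there is $\varepsilon>0$ with

$$\alpha(\pi(y)+2\varepsilon)\le y-\varepsilon\qquad(y_*\le y\le2\alpha).$$

By Lemma 2(iii), all $D_s\le2\alpha$. Apply Lemmas 5(U) and 2(iii) successively at the finitely many levels $y=2\alpha,2\alpha-\varepsilon,\dots$ that are at least $y_*$. We obtain a cycle $c_0$, independent of $n$ and $B$, after which every block takes time at most $y_*$ and contains at most $y_*p/\alpha$ open presentations.

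*Step 2: interference stops.* Call a pattern *fragile* if, so far in the current cycle or in the $J$ preceding ones, it has had an open presentation or a ring of its processes $P_s$. By (9), a tenure at an unshared neuron can be ended only by a ring that finds its pattern already fragile.

Let $c_1=c_0+J+3$. From cycle $c_1$ on, the relevant periods have lasted at most $2y_*$ each. By Step 1 and concentration of sums of the variables $P_s(2y_*)$, at most $Cy_*p$ patterns are fragile, where $C$ depends only on $J$ and $\alpha$. Choose $y_*$ so that $Cy_*\le1/(4\alpha)$, and then set $B=c_1+4$.

Let $R(c)$ count the open presentations from cycle $c$ until the stop. For $c\ge c_1$, these cycles take time at most $(1+o(1))\alpha R(c)/p+n^{-1/3}$. During this time, rings of fragile patterns occur at rate at most $p/(4\alpha)$. Their compensated counting process has variance $O(p)$, so by Doob's inequality it is whp $O(n^{2/3})$ uniformly. The number of these rings is therefore at most $R(c)/2+O(n^{2/3})$.

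Each open presentation from cycle $c+1$ on follows the end of a distinct tenure in cycle $c$ or later. By (11), at most $Z(1+N/L_n)=o(N)$ tenures end at shared neurons. Thus, whp and uniformly in $c\ge c_1$,

$$R(c+1)\le\tfrac12R(c)+o(N).$$

Since also $R(c_1)\le p+R(c_1+1)$, we get $R(c_1)\le3p$. The stop at $Bp$ is therefore never reached, and

$$R(c_1+j)\le3p\,2^{-j}+o(N).\tag{12}$$

For $j=\lceil\log_2n\rceil$, the right-hand side is $o(N)$. Some cycle before cycle $N$ thus has no open presentation, and learning is complete.

*Step 3: the learning time.* Let $A_n(u)$ be the clock time at the end of presentation $\lfloor up\rfloor$. Fix a number of cycles $c$, and divide each of these cycles into runs of about $\varepsilon p$ presentations.

By Lemma 2(iii), $A_n$ is $2\alpha$-Lipschitz up to an error $o(1)$. Across the patterns of one run, the duration of each earlier period therefore varies by $O(\varepsilon)+o(1)$. Bound these durations above and below by multiples of $\varepsilon$ that differ by $O(\varepsilon)$.

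There are finitely many runs and finitely many possible vectors of bounds. Hoeffding's inequality applies to all the corresponding margin chains simultaneously. Apply both parts of Lemma 4, starting from the first cycle, and use the Lipschitz property of the $\Psi$'s. In each run, the fractions of open presentations and of forced searches are then within $O(\varepsilon)+o(1)$ of the appropriate $\Psi$, evaluated at the actual durations.

Using Lemma 2(iii) and letting $\varepsilon\to0$, we find that, uniformly on $[0,c]$ and in probability,

$$A_n(u)=\alpha\int_0^uf_n(u')\,du'+o(1).$$

Here $f_n$ is given by (7) with $y(u)=A_n(u)-A_n(u-1)$. Gronwall's inequality yields $A_n(u)\to\alpha\int_0^uf$.

By (12), the time remaining after cycle $c_1+j$ is at most $4\alpha2^{-j}+o(1)$. Hence $\tau<\infty$, and the total time tends to $\alpha\tau$. Lemma 2(i) and (10) finally give

$$T=(1+o(1))\,\alpha\tau H=(1+o(1))\,\tau pn .\qquad∎$$

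### 4.7 The smallest hidden layer

*Proof of Theorem 3.* Consider a column that has only been punished. We claim that after $t$ firings its scores differ by at most $b\lambda^{-t}$. This holds for $t=0$. The next punishment, $b\lambda^{-t-1}$, exceeds this spread, so it sends the winner to the last place and leaves a spread of at most $b\lambda^{-t-1}$. Such a column therefore selects its entries in a fixed cyclic order.

In the first cycle, each pattern accordingly visits the hidden neurons cyclically until it succeeds. Fewer than $H$ patterns have succeeded before it, so some hidden column has never been rewarded. That column runs through all $n$ outputs in $n$ visits. The presentation thus ends within $nH$ steps and visits each hidden neuron at most $n$ times.

After a success, the lead of the hidden column exceeds $a$. The column receives at most $(p-1)n\le m$ hits in the rest of the cycle, so its winner does not change. The input column does not fire again in that cycle. The second cycle therefore has no failure. ∎

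## 5 Summary

For the minibrain of [2] with one active neuron per layer, we have replaced the window $1/4<\eta/\rho<1/2$ by the exact window (2). The critical load is given by (6) and the learning time by (7). Every increase of the Hebbian rate below $\rho/2\kappa$ raises the former and, inside the window, lowers the latter.

The boundary case $\alpha=\alpha_c$ is not treated, and above it we prove only a polynomial lower bound on the learning time. Several active neurons with overlapping patterns, for which the simulations in [2] show that a weak Hebbian term can be harmful, also lie outside our results.
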